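\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PVI}{\ensuremath{\mathrm{P_{VI}}}}

\title{A Uniform Reduction to the Heun Equation\\ at the Poles of Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dubrovin and Kapaev that the linear system for the sixth Painlev\'e equation becomes the general Heun equation at every movable pole. One triangular gauge transformation regularizes the system at all poles, simple or double, and one formula gives the accessory parameter. No Laurent series has to be substituted into the system.
\end{abstract}

\section{Introduction}

The general Heun equation (GHE) \cite{Heun,Ron} is the normal form of a second order Fuchsian equation with singular points $0$, $1$, $a$, $\infty$. We write it as
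\begin{gather}\label{GHE}
U''+\left(\frac{\gamma_1}{\lambda}+\frac{\gamma_2}{\lambda-a}+\frac{\gamma_3}{\lambda-1}\right)U'
+\frac{\rho_1\rho_2\lambda-q}{\lambda(\lambda-1)(\lambda-a)}\,U=0,\\
\gamma_1+\gamma_2+\gamma_3=\rho_1+\rho_2+1,\qquad a\neq0,1,\nonumber
\end{gather}
where a prime always denotes $\partial/\partial\lambda$. The exponents are $\{0,1-\gamma_j\}$ at the finite singular points and $\{\rho_1,\rho_2\}$ at infinity. They do not involve $q$, the \emph{accessory} parameter.

The link with the sixth Painlev\'e equation \PVI\ goes back to R.~Fuchs \cite{F}, who obtained \PVI\ as the law of motion of a fifth, apparent, singular point $y(x)$ under an isomonodromic deformation. Fokas, Its, Kapaev and Novokshenov \cite[p.~86]{FIKN} noted that GHE is recovered when $y$ meets one of the other four points. Dubrovin and Kapaev \cite[Theorem~2.1]{DK} proved this for the $2\times2$ system at every pole of $y$, and expressed $q$ through the free Laurent coefficient. Their proof has four cases. It inserts the Laurent series of $y$ into the coefficient matrix, partly by computer, and uses three different Schlesinger transformations.

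Other approaches work with a scalar equation. Xia, Xu and Zhao \cite{XXZ} pass to the limit in it by means of the Laurent expansions, and treat the other Painlev\'e equations as well. Takemura \cite[Section~3]{Tak} rewrites it in the charts \cite{ST} of Okamoto's space of initial conditions and finds GHE on eight lines, two of which lie over $y=\infty$.

In the present paper we prove the theorem of \cite{DK} for all poles at once. We choose a gauge in which the residue conditions control the whole coefficient matrix except for a single number $N$. The equation \PVI\ itself then says that, up to terms vanishing at the pole, $N$ is a multiple of the derivative of a holomorphic function. This one identity gives both the regularity of the system and the value of $q$. The only outside input is the classical correspondence between the linear system and \PVI.

\section{From the linear system for \PVI\ to the general Heun equation}

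\subsection{The isomonodromic system}

We follow the conventions of \cite{DK}. Put
\[
(\lambda_1,\lambda_2,\lambda_3)=(0,x,1),\qquad P=\lambda(\lambda-1)(\lambda-x),\qquad T=x(x-1),\qquad \sigma_3=\operatorname{diag}(1,-1),
\]
and consider the system
\begin{gather}\label{system}
\Psi'=A\Psi,\qquad A=\sum_{j=1}^3\frac{A_j}{\lambda-\lambda_j},\qquad \sum_{j=1}^3A_j=-\delta\sigma_3,\qquad \delta\neq0,
\end{gather}
where $A_j$ has eigenvalues $\pm\alpha_j$. The $\alpha_j$ are arbitrary complex numbers. The coefficient matrix has the form
\begin{gather}\label{Aform}
A=\frac1P\begin{pmatrix}F&\kappa(\lambda-y)\\ C&-F\end{pmatrix},\qquad \kappa\neq0,
\end{gather}
where $F=-\delta\lambda^2+\cdots$ and $C$ are polynomials in $\lambda$, with $\deg C\le1$.

Suppose that $A$ depends on $x$ so that \eqref{system} is compatible with $\Psi_x=B\Psi$, $B=-A_2/(\lambda-x)$. Then $y(x)$ satisfies \PVI\ \cite[Appendix~C]{JM},
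\begin{align}
y_{xx}+\frac{T_x}{T}\,y_x={}&\frac12\left(\frac{2y-1}{y(y-1)}+\frac1{y-x}\right)y_x^2-\frac{y_x}{y-x}+\frac{y(y-1)(y-x)}{T^2}\,V,\label{P6}\\
V={}&\frac{(2\delta-1)^2}{2}-\frac{2\alpha_1^2x}{y^2}+\frac{2\alpha_3^2(x-1)}{(y-1)^2}+\frac{(1-4\alpha_2^2)T}{2(y-x)^2},\nonumber
\end{align}
and \eqref{system} is called the linear system associated with $y$.

The $(1,2)$-entry of the compatibility condition is
\[
\partial_xA_{12}=B_{12}'+2A_{12}B_{11}-2A_{11}B_{12},\qquad\text{where}\quad B_{12}=\frac{\kappa(y-x)}{T(\lambda-x)}.
\]
Its value at $\lambda=y$ and its $\lambda^{-2}$-term at infinity give, respectively,
\begin{gather}\label{flow}
Ty_x=y(y-1)+2F(y),\qquad T\kappa_x=(2\delta-1)(y-x)\kappa.
\end{gather}

\subsection{Equation \PVI\ near a movable pole}

Let $a\neq0,1$ be a pole of $y$, of any order. From now on $x$ lies in a punctured disc about $a$ in which $y\neq0,1,x,\infty$. The word ``holomorphic'' will mean ``extends holomorphically to $x=a$''; for a polynomial in $\lambda$ it refers to the coefficients. Put $w=1/y$ and
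\begin{gather}\label{hN}
h=\frac{F(y)}{y(y-1)},\qquad N=(y-x)(h+\delta)(h+1-\delta).
\end{gather}

\begin{lem}\label{key}
The functions $h$ and $N$ are holomorphic. With $h_0=h(a)$,
\begin{gather}\label{Na}
N(a)=\tfrac12a^2(a-1)^2w_{xx}(a)+(2h_0+1)(h_0+1-a).
\end{gather}
\end{lem}

\begin{proof}
By \eqref{flow},
\begin{gather}\label{theta}
\theta:=2h+1=\frac{Ty_x}{y(y-1)}=-\frac{Tw_x}{1-w},
\end{gather}
so $h$ is holomorphic. Differentiating and using \eqref{P6}, we get
\begin{align*}
T\theta_x&=\frac{T^2}{y(y-1)}\left(y_{xx}+\frac{T_x}{T}\,y_x\right)-(2y-1)\theta^2\\
&=\frac{\theta^2}{2}\left(\frac{y(y-1)}{y-x}-(2y-1)\right)-\frac{T\theta}{y-x}+(y-x)V.
\end{align*}
The bracket in the last line equals $T/(y-x)-(y-x)$, and $4N=(y-x)\big(\theta^2-(2\delta-1)^2\big)$. Hence
\begin{gather}\label{identity}
N+Th_x=\frac{T(h^2-\alpha_2^2)}{y-x}-(y-x)\left(\frac{\alpha_1^2x}{y^2}-\frac{\alpha_3^2(x-1)}{(y-1)^2}\right).
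\end{gather}
The right-hand side is $\mathcal O(w)$. So $N$ is holomorphic, and $N=-Th_x$ at $x=a$. At that point the last expression in \eqref{theta} gives $\theta=-Tw_x$ and $2h_x=-Tw_{xx}-T_xw_x-Tw_x^2$. Therefore $N(a)=\frac12T^2w_{xx}+\frac12\theta(\theta-2a+1)$, which is \eqref{Na}.
\end{proof}

The familiar list of poles \cite{GLS} follows. Since $N(a)$ is finite, $h_0$ is $-\delta$ or $\delta-1$. If $\delta\neq\frac12$, then $w_x(a)\neq0$ by \eqref{theta}, and
\begin{gather}\label{simple}
y=\frac{\sigma a(a-1)}{(2\delta-1)(x-a)}+c_0+\cdots,\qquad 2h_0+1=-\sigma(2\delta-1),\qquad\sigma=\pm1.
\end{gather}
If $\delta=\frac12$, then $w$ has a zero of some order $m\ge2$. The leading terms of \eqref{identity} give $m^2=2m(m-1)$, so $m=2$ and
\begin{gather}\label{double}
y=\frac{c_{-2}}{(x-a)^2}+\cdots,\qquad h_0=-\tfrac12.
\end{gather}
The coefficients $c_0$ and $c_{-2}$ are the free parameters of these expansions. Taking reciprocals, we see that each of them is a way of prescribing $w_{xx}(a)$:
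\begin{gather}\label{free}
\tfrac12a^2(a-1)^2w_{xx}(a)=
\begin{cases}-(2\delta-1)^2c_0,&\delta\neq\frac12,\\[2pt] a^2(a-1)^2/c_{-2},&\delta=\frac12.\end{cases}
\end{gather}

\subsection{The linear system at a movable pole}

Put $S=\alpha_1+\alpha_2+\alpha_3$ and $S_1=a\alpha_2+\alpha_3$.

\begin{thm}\label{main}
Let $a\neq0,1$ be any pole of a solution $y$ of \PVI, and let \eqref{system} be the associated linear system.
\begin{enumerate}
\item[$1)$] There is a matrix $R$, polynomial in $\lambda$ and with nonzero determinant independent of $\lambda$, such that $\hat A=RAR^{-1}+R'R^{-1}$ is holomorphic at $x=a$.

\item[$2)$] At $x=a$ the system with matrix $\hat A$ is equivalent to GHE \eqref{GHE} with fourth singular point~$a$. Namely, its solutions $(u,v)^{\rm T}$ correspond bijectively to the solutions
\[
U=\lambda^{\alpha_1}(\lambda-a)^{\alpha_2}(\lambda-1)^{\alpha_3}u
\]
of \eqref{GHE}, where $\gamma_j=1-2\alpha_j$, $\rho_1=-S-h_0$, $\rho_2=2-S+h_0$, and
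\begin{align}
q&=E+(1+a)S(S-1)-(2S-1)S_1,\label{q}\\
E&=\tfrac12a^2(a-1)^2w_{xx}(a)+(1+a)h_0^2+(1-a)(2h_0+1).\label{E}
\end{align}
By \eqref{free}, the free Laurent coefficient determines $q$, and is determined by it.

\item[$3)$] If $\delta\neq\frac12$ and $\sigma=+1$, no regularization is needed: $A$ itself is holomorphic at $x=a$, and its value there is gauge equivalent to that of $\hat A$.
\end{enumerate}
\end{thm}

\begin{rem}
This is Theorem~2.1 of \cite{DK}; only the proof and the uniform formula \eqref{E} are offered as new. For $\delta\neq\frac12$ the relation between $q$ and $c_0$ was found earlier by Litvinov, Lukyanov, Nekrasov and Zamolodchikov \cite{LLNZ}. Triangular gauge transformations leading to a companion form are a standard tool; see, e.g., the normal forms recalled in \cite[Section~2]{K}. The function $N$ is an analogue of the blow-up coordinate denoted by $q_4$ in \cite{Tak}.
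\end{rem}

The three parts of the theorem are proved in turn in Sections~\ref{s1}--\ref{s3}.

\subsubsection{Regularization of the coefficient matrix}\label{s1}

Introduce the holomorphic polynomials
\[
f=h\lambda(\lambda-1),\qquad \ell=\frac{y-\lambda}{y-x}.
\]
Note that $\ell\equiv1$ at $x=a$. By the definition of $h$, the polynomial $F-f$ vanishes at $\lambda=y$. Thus
\[
F=f+\ell r,\qquad r=r_1\lambda+r_0,\qquad r_1=(y-x)(h+\delta),
\]
where $r_1$ is found by comparing the $\lambda^2$-terms. Put $k=\kappa(x-y)$, so that $\kappa(\lambda-y)=k\ell$, and take
\[
R=\begin{pmatrix}1&0\\ r&k\end{pmatrix}.
\]
Multiplying out, we obtain from \eqref{Aform}
\begin{gather}\label{Ahat}
\hat A=\frac1P\begin{pmatrix}f&\ell\\ g&-f\end{pmatrix},\qquad g=kC+r(F+f)+r_1P.
\end{gather}
It remains to show that $g$ is holomorphic. It has degree at most three, and its $\lambda^3$-coefficient is
\[
r_1(h-\delta)+r_1=N,
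\]
which is holomorphic by Lemma~\ref{key}. The residue of $\hat A$ at $\lambda_j$ is conjugate to $A_j$. Taking its determinant gives
\begin{gather}\label{res}
f(\lambda_j)^2+\ell(\lambda_j)g(\lambda_j)=\alpha_j^2P'(\lambda_j)^2,\qquad j=1,2,3.
\end{gather}
Since $\ell(\lambda_j)\to1$, the three values $g(\lambda_j)$ are holomorphic. The points $\lambda_j$ remain distinct at $x=a$, so the interpolation formula
\[
\frac gP=N+\sum_{j=1}^3\frac{g(\lambda_j)}{P'(\lambda_j)(\lambda-\lambda_j)}
\]
proves part~1).

\subsubsection{GHE and its accessory parameter}\label{s2}

Set $x=a$. The system becomes
\[
Pu'=fu+v,\qquad Pv'=gu-fv.
\]
The first equation expresses $v$ through $u$, and the second then reads
\[
(Pu')'=\left(f'+\frac{f^2+g}{P}\right)u.
\]
By \eqref{res}, the function $(f^2+g)/P$ has residue $\alpha_j^2P'(\lambda_j)$ at $\lambda_j$. Its polynomial part is $h_0^2(\lambda+a-1)+N(a)$, and $f'=h_0(2\lambda-1)$. Hence
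\begin{gather}\label{scalar}
(Pu')'=\left(\sum_{j=1}^3\frac{\alpha_j^2P'(\lambda_j)}{\lambda-\lambda_j}+h_0(h_0+2)\lambda+E\right)u,\qquad E=N(a)+(a-1)h_0^2-h_0.
\end{gather}
By \eqref{Na}, this value of $E$ is the one in \eqref{E}.

Equation \eqref{scalar} is GHE in self-adjoint form. To reach the canonical form, let
\[
s=\sum_{j=1}^3\frac{\alpha_j}{\lambda-\lambda_j}=\frac S\lambda+\frac{S_1}{\lambda^2}+\cdots.
\]
Passing from $u$ to $U$ replaces $\partial_\lambda$ by $\partial_\lambda-s$. The left-hand side of \eqref{scalar} therefore turns into
\[
PU''+(P'-2Ps)U'+\big(Ps^2-(Ps)'\big)U,
\]
and expansion at the $\lambda_j$ and at infinity gives
\[
Ps^2-(Ps)'=\sum_{j=1}^3\frac{\alpha_j^2P'(\lambda_j)}{\lambda-\lambda_j}+S(S-2)\lambda+(2S-1)S_1-(1+a)S(S-1).
\]
The sums over $j$ on the two sides cancel. Since $P'/P-2s=\sum_j\gamma_j/(\lambda-\lambda_j)$ and $S(S-2)-h_0(h_0+2)=\rho_1\rho_2$, we arrive at \eqref{GHE} with $q$ given by \eqref{q}. This proves part~2).

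\subsubsection{Poles that need no regularization ($\delta\neq\frac12$, $\sigma=+1$)}\label{s3}

It suffices to show that $R$ and $R^{-1}$ are holomorphic. By \eqref{flow} and \eqref{simple}, the function $\kappa_x/\kappa$ has a simple pole with residue $1$. So $\kappa$ has a simple zero, and $k$ is holomorphic with $k(a)\neq0$. Next, $r_1=N/(h+1-\delta)$ is holomorphic, because $h_0+1-\delta=1-2\delta\neq0$. Finally, write $g$ from \eqref{Ahat} as
\[
g=\big[r_1\lambda(2f+r_1\lambda\ell)+r_1P\big]+2r_0(f+r_1\lambda\ell)+\big(kC+r_0^2\ell\big).
\]
Both $g$ and the square bracket are holomorphic, and the last term has degree at most one. So the $\lambda^2$-coefficient of the middle term, which is $-2\delta r_0$, is holomorphic. As $\delta\neq0$, so is $r_0$. Theorem~\ref{main} is proved.\qed

\begin{rem}
The regularized system can also be made Fuchsian at infinity, as in \cite{DK}, again for all poles at once. Put $c=T(h-\alpha_2)$ and apply the further gauge transformation
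\[
R_1=(\lambda-x)^{\sigma_3/2}\begin{pmatrix}1&0\\ c&1\end{pmatrix}.
\]
The triangular factor replaces $f$ and $g$ by $\tilde f=f-c\ell$ and $\tilde g=g+c(2f-c\ell)$. At $\lambda=x$ we have $\ell=1$, $f=Th$ and $g=T^2(\alpha_2^2-h^2)$, so $\tilde f=T\alpha_2$ and $\tilde g=0$ there. The new coefficient matrix is
\[
\left(\frac{\tilde f}{P}+\frac1{2(\lambda-x)}\right)\sigma_3+
\begin{pmatrix}0&\dfrac{\ell}{\lambda(\lambda-1)}\\[8pt] \dfrac{\tilde g}{(\lambda-x)P}&0\end{pmatrix}.
\]
It is holomorphic at $x=a$, has only simple poles in $\lambda$, and is $\mathcal O(\lambda^{-1})$ at infinity. Its exponents are $\pm(\alpha_2+\frac12)$ at $\lambda=x$ and, by \eqref{hN}, $\pm(\delta-\frac12)$ at infinity. Thus $k^{-1/2}R_1R$ is a single regularizing Schlesinger transformation, taken without diagonalizing the residue at infinity. A Lax pair of this shape, normalized to have a constant residue at infinity, was obtained by Conte \cite{C}.
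\end{rem}

\appendix
\section{The accessory parameter at each type of pole}

For comparison with \cite{DK}, we list the values that \eqref{E} and \eqref{free} give at the poles \eqref{simple} and \eqref{double}:
\begin{alignat*}{3}
&\sigma=+1\colon\quad&&h_0=-\delta,\qquad&&E=-(2\delta-1)^2c_0+(1+a)\delta^2-(1-a)(2\delta-1),\\
&\sigma=-1\colon\quad&&h_0=\delta-1,\qquad&&E=-(2\delta-1)^2c_0+(1+a)(\delta-1)^2+(1-a)(2\delta-1),\\
&\delta=\tfrac12\colon\quad&&h_0=-\tfrac12,\qquad&&E=a^2(a-1)^2/c_{-2}+\tfrac14(1+a).
\end{alignat*}
The second line includes $\delta=1$, which is a separate case in \cite{DK}. With $\nu=-q$, these values reproduce the four accessory parameters of \cite[Section~2.3.5 and Appendix~A]{DK}. For the double pole, the formula for $\nu$ given there is to be used with the shifted exponent $\frac32$ in place of~$\delta$.

\end{document}
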